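\documentclass[11pt, reqno, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diag}{diag}

\title{Balancing connected colourings to within three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a graph has two edge-disjoint spanning trees, then its edge set splits into two connected spanning subgraphs whose degrees differ by at most three at every vertex. This improves the bound of four due to Illingworth, Powierski, Scott and Tamitegama. At vertices of even degree the difference is at most two, which is best possible. Thus their conjectured bound of two holds for Eulerian graphs, although it remains open in general. The proof extends to a signed version of the problem, for which three is optimal.
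\end{abstract}

\section{Introduction}

Tutte~\cite{tutte} and Nash-Williams~\cite{nw} determined which finite graphs contain a given number of edge-disjoint spanning trees. When such trees exist, one would like to control their degrees. Call a graph a \emph{double tree} if it is the union of two edge-disjoint spanning trees. Using Euler tours, one can split the edges of an arbitrary graph into a blue class and a red class whose degrees differ by at most two everywhere. Kriesell~\cite{kriesell} conjectured that a double tree can be split with bounded differences while both classes remain spanning trees. H\"orsch~\cite{horsch} proved this with a bound of five, and the best bound to date is the following.

\begin{theorem}[Illingworth, Powierski, Scott and Tamitegama~\cite{ipst}]\label{thm:four}
Every finite graph with a spanning double tree has a blue/red edge-colouring in which both colour classes are connected and spanning, and the two colour-degrees differ by at most four at every vertex.
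\end{theorem}

If the graph is itself a double tree, then both classes are necessarily trees. The same authors gave a double tree in which a difference of two is unavoidable, and proposed that this is the worst case.

\begin{conjecture}[\cite{ipst}]\label{conj:two}
Every finite double tree splits into two spanning trees whose degrees differ by at most two at every vertex.
\end{conjecture}

We lower the bound to three. By parity, this gives the conjectured bound at all vertices of even degree.

\begin{theorem}\label{thm:double}
Every finite double tree splits into two spanning trees whose degrees differ by at most three at every vertex, and by at most two at every vertex of even degree.
\end{theorem}

The same holds in the full generality of Theorem~\ref{thm:four}.

\begin{theorem}\label{thm:general}
Every finite graph with a spanning double tree has a blue/red edge-colouring in which both colour classes are connected and spanning, and the two colour-degrees differ by at most three at every vertex and by at most two at every vertex of even degree.
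\end{theorem}

In particular, Conjecture~\ref{conj:two} is true for Eulerian double trees, and we shall see that two is optimal for them. We do not settle the conjecture in full: a difference of three may remain at vertices of odd degree at least five.

Both theorems come from a more general statement, in which the constant three is exactly right. A \emph{signing} $\sigma$ of a graph gives a value $\sigma(v,e)\in\{-1,0,1\}$ to each pair consisting of an edge $e$ and one of its ends $v$. The \emph{imbalance} of $v$ in a blue/red edge-colouring is
\[
\delta_\sigma(v)=\sum_{\text{blue } e\ni v}\sigma(v,e)-\sum_{\text{red } e\ni v}\sigma(v,e).
\]
When $\sigma$ is identically $1$, this is the difference between the colour-degrees.

\begin{theorem}\label{thm:signed}
Let $G$ be a finite graph with a spanning double tree $A$, and let $\sigma$ be a signing of $G$. Then $G$ has a blue/red edge-colouring which splits $A$ into two spanning trees and satisfies $|\delta_\sigma(v)|\leq 3$ for every vertex $v$. The constant $3$ is best possible.
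\end{theorem}

The proofs in~\cite{horsch,ipst} use local reductions and discharging. We instead pair up all but at most three of the edges at each vertex, and then use a determinant to separate all the pairs at once. Several of the tools have well-known antecedents. The augmentation in Section~\ref{sub:demands} is in the spirit of F\"urer and Raghavachari's algorithm for spanning trees of small maximum degree~\cite{fr}. Laplace expansion is the classical way to prove Greene's multiple exchange theorem~\cite{greene} for linear matroids, and Oki and Schwarcz~\cite{os} have recently obtained further exchange and equitability results for matroids representable in characteristic zero. Finding a colouring by isolating one term of a polynomial is the method of Alon and Tarsi~\cite{at} (see also~\cite{alon}). In arbitrary matroids, the equitability theorems of Akrami, Liu, Raj and V\'egh~\cite{alrv} and of B\'erczi, Liu, Reis and Tarnawski~\cite{blrt} balance a given set or weight function between disjoint bases. Our problem requires balancing one set for every vertex simultaneously.

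Section~\ref{sec:double} treats signed double trees and proves Theorem~\ref{thm:double}. In Section~\ref{sec:general} we deduce Theorem~\ref{thm:general} and the upper bound in Theorem~\ref{thm:signed}. The lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:consequences} gives consequences for a problem of Kriesell on leaves and for infinite graphs, and Section~\ref{sec:conc} discusses what remains open.

\subsection{Notation}

Graphs may have parallel edges but no loops, and are finite unless we say otherwise. We identify a spanning subgraph with its set of edges. The set of edges incident with a vertex $v$ is $E(v)$. For a set $X$ we abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$, and such operations are read from left to right. We write $[m]=\{1,\dots,m\}$.

A \emph{decomposition} $G=G_1\sqcup G_2$ is a partition of the edges of $G$ into two spanning subgraphs, with $G_1$ regarded as blue and $G_2$ as red. It is a \emph{double tree decomposition} if both are trees. Following~\cite{ipst}, it is \emph{$c$-balanced} if $|d_{G_1}(v)-d_{G_2}(v)|\leq c$ for every vertex $v$.

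\section{Balancing double trees}\label{sec:double}

In this section we prove the following, which gives Theorem~\ref{thm:double} when $\sigma$ is identically $1$.

\begin{theorem}\label{thm:signeddouble}
For every signing $\sigma$ of a double tree $G$, there is a double tree decomposition of $G$ in which $|\delta_\sigma(v)|\leq 3$ for every vertex $v$.
\end{theorem}

Fix a double tree $G=(V,E)$ and a signing $\sigma$. We may assume that $n=|V|\geq 2$, and we have $|E|=2n-2$. For each vertex $v$ put
\[
E_v=\{e\in E(v)\colon \sigma(v,e)\neq 0\}
\qquad\text{and}\qquad
k(v)=\max\bigl\{0,\lfloor |E_v|/2\rfloor-1\bigr\}.
\]
We call $k(v)$ the \emph{demand} of $v$. Then $|E_v|\leq 2k(v)+3$ for all $v$, and
\begin{equation}\label{eq:room}
|E_v|\geq 2k(v)+2\qquad\text{whenever } k(v)\geq 1.
\end{equation}
It is therefore enough to find a double tree decomposition in which each $E_v$ contains $k(v)$ disjoint pairs of edges whose contributions to $\delta_\sigma(v)$ cancel. There are three steps.
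\begin{enumerate}[noitemsep]
\item Find a double tree decomposition $G=P\sqcup Q$ in which every vertex $v$ can be given $k(v)$ edges of $Q\cap E_v$, no edge being given to both of its ends.
\item Choose a partner in $E_v$ for each edge given to $v$, so that no non-empty set of the given edges can be exchanged for their partners to yield a double tree decomposition.
\item Deduce that in some double tree decomposition every pair cancels.
\end{enumerate}
The first two steps rest on the same count, Lemma~\ref{lem:count}. The decomposition $P\sqcup Q$ is only auxiliary, and may be far from balanced.

\subsection{Edge swaps}

Let $G=P\sqcup Q$ be a double tree decomposition. For $e\in P$, let $C_P(e)$ be the set of edges of $G$ that join the two components of $P-e$. For $e\in Q$, let $C_P(e)=\{e\}$. In either case $e\in C_P(e)\subseteq Q+e$.

The first assertion below is the usual symmetric exchange property of spanning trees.

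\begin{lemma}\label{lem:swap}
For every $p\in P$ there is an edge $f\in Q\cap C_P(p)$ such that $P'=P-p+f$ and $Q'=Q-f+p$ are spanning trees. Moreover, if $e$ is an edge with $f\notin C_P(e)$, then $p\notin C_P(e)$ and $C_{P'}(e)=C_P(e)$.
\end{lemma}

\begin{proof}
The path in $Q$ between the ends of $p$ contains an edge $f$ joining the two components of $P-p$. For this edge both $P'$ and $Q'$ are spanning trees.

Suppose that $f\notin C_P(e)$. Then $e\notin\{p,f\}$, and so $p\notin C_P(e)$. If $e\in Q$, then $e\in Q'$ and $C_{P'}(e)=\{e\}=C_P(e)$. If $e\in P$, then no edge of $P'-e$ joins the two components of $P-e$. Since $P'-e$ also has exactly two components, the two forests induce the same partition of $V$. Hence $C_{P'}(e)=C_P(e)$.
\end{proof}

\subsection{Free edges}

\begin{definition*}
Let $G=P\sqcup Q$ be a double tree decomposition. An \emph{assignment} consists of a set $R\subseteq Q$ and a map $o\colon R\to V$ such that $q\in E_{o(q)}$ for all $q\in R$ and $|o^{-1}(v)|\leq k(v)$ for all $v\in V$. We say that $o(q)$ \emph{owns} $q$. A vertex $v$ is \emph{deficient} if it owns fewer than $k(v)$ edges.

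For a set $X\subseteq Q$, an edge $e$ is \emph{free for $X$} if $C_P(e)\cap X=\emptyset$.
\end{definition*}

Restricting $o$ to a subset of $R$ gives another assignment.

\begin{lemma}\label{lem:count}
Let $(R,o)$ be an assignment and let $S$ be a non-empty set of vertices containing $o(R)$. For each $v\in S$, let $L_v\subseteq E(v)\setminus o^{-1}(v)$ satisfy $|L_v|\geq |o^{-1}(v)|+2$. Then some $L_v$ contains an edge that is free for $R$.
\end{lemma}

\begin{proof}
Suppose not. We count the pairs $(v,e)$ with $v\in S$ and $e\in L_v$. By hypothesis there are at least $|R|+2|S|$ of them.

Every edge of $R$ has an end in $S$, namely its owner. Let $R_{\mathrm{in}}$ be the set of edges of $R$ with both ends in $S$, and let $R_{\mathrm{out}}=R\setminus R_{\mathrm{in}}$. Let $T$ be the smallest subtree of $P$ containing $S$. Each pair $(v,e)$ is of one of three types.

\emph{Type 1: $e\in Q$.} As $e$ is not free, it belongs to $R$. It is not owned by $v$, so it is owned by its other end. Hence $e\in R_{\mathrm{in}}$, and $e$ determines $v$. There are at most $|R_{\mathrm{in}}|$ such pairs.

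\emph{Type 2: $e\in P\setminus E(T)$.} The component of $P-e$ that contains $v$ contains all of $T$. So the other component, $K$, is disjoint from $S$. The only edge of $P$ leaving $K$ is $e$. It follows that $K$ is a component of $P-S$ and that $K$ determines the pair $(v,e)$. As $e$ is not free, some edge of $R$ has an end in $K$, and this edge lies in $R_{\mathrm{out}}$. An edge of $R_{\mathrm{out}}$ has only one end outside $S$, so it meets only one component of $P-S$. There are therefore at most $|R_{\mathrm{out}}|$ such pairs.

\emph{Type 3: $e\in E(T)$.} Every vertex of $T$ outside $S$ has degree at least two in $T$. So the number of such pairs is at most
\[
\sum_{v\in S}d_T(v)\leq 2\bigl(|V(T)|-1\bigr)-2\bigl(|V(T)|-|S|\bigr)=2|S|-2.
\]

In total there are at most $|R|+2|S|-2$ pairs, a contradiction.
\end{proof}

\subsection{Meeting the demands}\label{sub:demands}

\begin{lemma}\label{lem:full}
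Some double tree decomposition $G=P\sqcup Q$ has an assignment with no deficient vertex.
\end{lemma}

\begin{proof}
Consider a double tree decomposition $G=P\sqcup Q$ with an assignment $(R,o)$. A \emph{chain of length $t\geq 0$} consists of distinct edges $q_1,\dots,q_t\in R$, edges $p_1,\dots,p_{t+1}\in E$ and a deficient vertex $u$ such that, writing $R_i=R\setminus\{q_1,\dots,q_{i-1}\}$,
\begin{itemize}[noitemsep]
\item $p_i$ is free for $R_i$ for every $i\in[t+1]$;
\item $p_i\in E_{o(q_i)}$ for every $i\in[t]$, and $p_{t+1}\in E_u$.
\end{itemize}

We first show that a chain exists whenever there is a deficient vertex $u$. Suppose that $q_j$ and $p_j$ have been chosen for all $j<i$. Let $S=o(R_i)+u$, and for $v\in S$ let $L_v$ consist of the edges of $E_v$ other than the edges of $R_i$ owned by $v$. Every $v\in S$ has positive demand. So if $v$ owns $r\leq k(v)$ edges of $R_i$, then $|L_v|\geq 2k(v)+2-r\geq r+2$ by~\eqref{eq:room}. Lemma~\ref{lem:count}, applied to $R_i$, gives a vertex $v\in S$ and an edge $p_i\in E_v$ that is free for $R_i$. If $v=u$, the chain is complete. Otherwise let $q_i$ be any edge of $R_i$ owned by $v$, and continue. The sets $R_i$ shrink, so the process ends with a chain.

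Now suppose that the lemma is false. Choose the decomposition, the assignment and a chain so that $|R|$ is as large as possible and, subject to this, the length $t$ is as small as possible. Write $p=p_{t+1}$. If $p\in P$, take $f$, $P'$ and $Q'$ from Lemma~\ref{lem:swap}. If $p\in Q$, put $f=p$, $P'=P$ and $Q'=Q$. In both cases $Q'=Q-f+p$ and $f\in C_P(p)$. As $p$ is free for $R_{t+1}$, we have $f\notin R_{t+1}$.

Let $R'=R-f+p$. Make $u$ the owner of $p$, and keep the owners of all the other edges of $R'$. Since $u$ was deficient, this is an assignment for $P'\sqcup Q'$. If $f\notin R$, then $|R'|=|R|+1$, contrary to our choice. Hence $f=q_j$ for some $j\in[t]$, and $|R'|=|R|$.

Let $u'=o(q_j)$ be the former owner of $f$. It is deficient in the new assignment: if $u'\neq u$ then it has lost an edge, and if $u'=u$ then it owns as many edges as before. For $i\leq j$ we have $f\in R_i$, and so $f\notin C_P(p_i)$. It follows that
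\[
p\notin C_P(p_i)\qquad\text{and}\qquad C_{P'}(p_i)=C_P(p_i).
\]
This is Lemma~\ref{lem:swap} when $p\in P$, and is immediate when $p=f$. Thus, in the new decomposition, $p_i$ is free for $R_i-f+p=R'\setminus\{q_1,\dots,q_{i-1}\}$. So $q_1,\dots,q_{j-1}$, together with $p_1,\dots,p_j$ and $u'$, form a chain of length $j-1<t$ for the new assignment, a contradiction.
\end{proof}

\subsection{Partners}

From now on, fix a double tree decomposition $G=P\sqcup Q$ and an assignment $(R,o)$ with no deficient vertex. Let $m=|R|$.

\begin{lemma}\label{lem:partners}
There is an ordering $q_1,\dots,q_m$ of $R$, and there are edges $p_1,\dots,p_m$, such that the following hold.
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item For each vertex $v$, the edges $q_i$ and $p_i$ with $o(q_i)=v$ are $2k(v)$ distinct members of $E_v$.
\item For each $i\in[m]$, the edge $p_i$ is free for $\{q_i,\dots,q_m\}$.
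\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in[m]$ and suppose that $q_j$ and $p_j$ have been chosen for all $j<i$. Put $R_i=R\setminus\{q_1,\dots,q_{i-1}\}$ and $S=o(R_i)$. For $v\in S$, obtain $L_v$ from $E_v$ by removing all $k(v)$ edges of $R$ owned by $v$, and all edges $p_j$ with $j<i$ and $o(q_j)=v$. If $v$ owns $r$ edges of $R_i$, then there are $k(v)-r$ such indices $j$. By~\eqref{eq:room},
\[
|L_v|\geq 2k(v)+2-k(v)-\bigl(k(v)-r\bigr)=r+2.
\]
Lemma~\ref{lem:count}, applied to $R_i$, gives a vertex $v\in S$ and an edge $p_i\in L_v$ that is free for $R_i$. Let $q_i$ be any edge of $R_i$ owned by $v$. The definition of the sets $L_v$ ensures~(i), and~(ii) holds because $R_i=\{q_i,\dots,q_m\}$ once all the choices have been made.
\end{proof}

Pairs belonging to different vertices may share an edge. What matters is that the ordering prevents any exchange of edges for their partners. For $I\subseteq[m]$, let
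\[
Q_I=\bigl(Q\setminus\{q_i\colon i\in I\}\bigr)\cup\{p_i\colon i\in I\}.
\]

\begin{lemma}\label{lem:unique}
If $I$ is non-empty, then $Q_I$ and $E\setminus Q_I$ are not both spanning trees.
\end{lemma}

\begin{proof}
Let $i$ be the least element of $I$. By Lemma~\ref{lem:partners}(ii), the set $C_P(p_i)$ contains no edge $q_j$ with $j\in I$. If $p_i\in Q$, this means that $p_i$ already lies in $Q\setminus\{q_j\colon j\in I\}$, and so $|Q_I|<|Q|=n-1$. If $p_i\in P$, then the cut $C_P(p_i)\subseteq Q+p_i$ is contained in $Q_I$, and so $E\setminus Q_I$ is disconnected.
\end{proof}

\subsection{A determinant}

\begin{lemma}\label{lem:det}
There is a real-valued function $\Phi$ on the subsets of $E$ such that $\Phi(T)\neq 0$ if and only if $T$ and $E\setminus T$ are both spanning trees, and
\begin{equation}\label{eq:identity}
\sum_{T\colon U\subseteq T\subseteq E}\Phi(T)=\Phi(U)\qquad\text{for every }U\subseteq E.
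\end{equation}
\end{lemma}

\begin{proof}
Orient $G$ arbitrarily, and let $N$ be its oriented incidence matrix with one row deleted. So $N$ has $n-1$ rows, and its $2n-2$ columns are indexed by $E$. For a set $T$ of $n-1$ edges, the submatrix $N_T$ formed by the columns in $T$ is non-singular exactly when $T$ is a spanning tree. With variables $z=(z_e)_{e\in E}$, define
\[
D(z)=\det\begin{pmatrix}N\diag(z)\\ N\end{pmatrix}.
\]
Laplace expansion along the first $n-1$ rows gives
\[
D(z)=\sum_{T\subseteq E}\Phi(T)\prod_{e\in T}z_e,
\]
where $\Phi(T)=\pm\det N_T\det N_{E\setminus T}$ if $|T|=n-1$, and $\Phi(T)=0$ otherwise. This function has the required support.

Adding the lower block of rows to the upper block replaces each $z_e$ by $z_e+1$, and does not change the determinant. Hence
\[
\sum_{T\subseteq E}\Phi(T)\prod_{e\in T}(z_e+1)=\sum_{T\subseteq E}\Phi(T)\prod_{e\in T}z_e.
\]
Comparing the coefficients of $\prod_{e\in U}z_e$ gives~\eqref{eq:identity}.
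\end{proof}

\subsection{Cancelling the pairs}

\begin{proof}[Proof of Theorem~\ref{thm:signeddouble}]
Take $q_1,\dots,q_m$ and $p_1,\dots,p_m$ from Lemma~\ref{lem:partners}, and write $v_i=o(q_i)$. With variables $x=(x_e)_{e\in E}$, define
\[
\ell_i(x)=\sigma(v_i,q_i)(2x_{q_i}-1)-\sigma(v_i,p_i)(2x_{p_i}-1)
\]
and
\[
F(x)=\prod_{e\in Q\setminus R}x_e\;\prod_{i=1}^m\ell_i(x).
\]
Thus $F$ is a product of $|Q|=n-1$ factors of degree one. Let $\mathbf 1_T\in\{0,1\}^E$ be the indicator vector of $T\subseteq E$. We claim that
\begin{equation}\label{eq:nonzero}
\sum_{T\subseteq E}\Phi(T)F(\mathbf 1_T)=\pm 2^m\Phi(Q)\neq 0.
\end{equation}

Expand $F$ by choosing from each $\ell_i$ its $x_{q_i}$-term, its $x_{p_i}$-term or its constant term. Each choice gives a scalar $c$ times a product of variables, possibly with repetitions. Let $U$ be the set of edges whose variables occur. The product of the variables equals $1$ at $\mathbf 1_T$ if $U\subseteq T$, and $0$ otherwise. By~\eqref{eq:identity}, this choice contributes $c\,\Phi(U)$ to the sum in~\eqref{eq:nonzero}.

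If a constant term was chosen, then $|U|<n-1$ and so $\Phi(U)=0$. Otherwise $U=Q_I$, where $I$ is the set of indices for which the $x_{p_i}$-term was chosen. By Lemma~\ref{lem:unique}, $\Phi(Q_I)=0$ unless $I=\emptyset$. For $I=\emptyset$ we have $U=Q$ and $c=\prod_i 2\sigma(v_i,q_i)=\pm2^m$. This proves~\eqref{eq:nonzero}.

Hence there is a set $T$ with $\Phi(T)\neq 0$ and $F(\mathbf 1_T)\neq 0$. The first condition says that $G=T\sqcup(E\setminus T)$ is a double tree decomposition. Writing $x=\mathbf 1_T$, the imbalance of a vertex $v$ in this decomposition is
\[
\delta_\sigma(v)=\sum_{e\in E_v}\sigma(v,e)(2x_e-1),
\]
and every summand is $1$ or $-1$. If $v_i=v$, then $\ell_i(x)\neq 0$ shows that the summands for $q_i$ and $p_i$ are different, and so they cancel. By Lemma~\ref{lem:partners}(i) this accounts for $2k(v)$ distinct summands. Therefore $|\delta_\sigma(v)|\leq |E_v|-2k(v)\leq 3$.
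\end{proof}

When $\sigma$ is identically $1$, the imbalance of a vertex has the same parity as its degree. This completes the proof of Theorem~\ref{thm:double}.

\section{General graphs}\label{sec:general}

Signs allow us to absorb the edges outside a spanning double tree into a larger double tree.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:signed}]
Form a graph $H$ from $G$ as follows. For every edge $e$ outside $A$, name its ends $u$ and $v$, and replace $e$ by a new vertex $w_e$ and two edges $e'=uw_e$ and $e''=vw_e$. Then $H$ is a double tree: start from a double tree decomposition of $A$, and add all the edges $e'$ to one tree and all the edges $e''$ to the other. Define a signing $\tau$ of $H$ that agrees with $\sigma$ on $A$ and has
\[
\tau(u,e')=\sigma(u,e),\qquad \tau(v,e'')=-\sigma(v,e),\qquad \tau(w_e,e')=\tau(w_e,e'')=0.
\]

Apply Theorem~\ref{thm:signeddouble} to $H$ and $\tau$. Each $w_e$ has degree two, so it is a leaf of both trees. Consequently $e'$ and $e''$ have different colours, and deleting the vertices $w_e$ leaves a double tree decomposition of $A$. Keep these colours on $A$, and give each remaining edge $e$ of $G$ the colour of $e'$.

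At $u$, the edges $e$ and $e'$ have the same colour and the same sign. At $v$, the edges $e$ and $e''$ have opposite colours and opposite signs. So every vertex of $G$ has the same imbalance in $G$ as it had in $H$, and this is at most $3$ in absolute value.
\end{proof}

Theorem~\ref{thm:general} follows by taking $\sigma$ to be identically $1$ and again using parity.

\section{Lower bounds}\label{sec:lower}

The next proposition completes the proof of Theorem~\ref{thm:signed}, and shows that our bound for Eulerian graphs is optimal. The graph in~(ii) is the example from~\cite{ipst} with one vertex added to make it Eulerian.

\begin{proposition}\label{prop:lower}
The following hold.
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item The double tree $K_4$ has a signing $\sigma$ such that every double tree decomposition has a vertex $v$ with $|\delta_\sigma(v)|=3$.
\item Some Eulerian double tree has no $1$-balanced double tree decomposition.
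\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let the vertices be $r,a,b,c$. The paths $rabc$ and $acrb$ show that $K_4$ is a double tree. Put $\sigma(v,vr)=-1$ for $v\in\{a,b,c\}$, and let all other values of $\sigma$ be $1$. In any double tree decomposition, two edges of the triangle $abc$ have the same colour. Let $v$ be their common end. Both trees are spanning, so $vr$ has the other colour. Hence $|\delta_\sigma(v)|=3$.

(ii) Take a triangle $abc$ and a disjoint triangle $a'b'c'$. Join $b$ to $b'$ by two parallel edges, and $c$ to $c'$ by two parallel edges. All degrees are even, and the graph is the disjoint union of the spanning trees
\[
\{ab,\ bc,\ bb',\ cc',\ a'b'\}\qquad\text{and}\qquad\{ac,\ cc',\ b'c',\ bb',\ a'c'\}.
\]
In any double tree decomposition, parallel edges have different colours. Two edges of the triangle $abc$ have the same colour, and at their common end the colour-degrees differ by two.
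\end{proof}

\section{Leaves and infinite graphs}\label{sec:consequences}

Kriesell~\cite{kriesell} asked for the least $c$ such that every double tree $G$ has a double tree decomposition in which all leaves of either tree have degree at most $c$ in $G$. He showed that $4\leq c\leq 8$. H\"orsch's theorem~\cite{horsch} gives $c\leq 7$, and Theorem~\ref{thm:four} gives $c\leq 6$. At a leaf $v$ the colour-degrees differ by $d_G(v)-2$, so Theorem~\ref{thm:double} reduces the possibilities to $c\in\{4,5\}$.

\begin{corollary}\label{cor:leaves}
Every double tree $G$ has a double tree decomposition in which every leaf of either tree has degree at most five in $G$.
\end{corollary}

A spanning subgraph of an infinite graph $G$ is \emph{semiconnected} if it meets every finite cut of $G$. Illingworth, Powierski, Scott and Tamitegama~\cite[Section~4]{ipst} proved the following transfer results, in which a vertex with both colour-degrees infinite counts as balanced. If every finite graph with a spanning double tree has a $c$-balanced decomposition into connected graphs, then every countable graph with a spanning double tree has a $c$-balanced decomposition into semiconnected graphs. If every finite double tree has a $c$-balanced double tree decomposition, then every countable double tree has a $c$-balanced decomposition into semiconnected forests. By Theorems~\ref{thm:double} and~\ref{thm:general}, both apply with $c=3$.

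\begin{corollary}\label{cor:infinite}
Every countable graph with a spanning double tree has a $3$-balanced decomposition into two semiconnected subgraphs. For a countable double tree, both subgraphs can be taken to be forests.
\end{corollary}

\section{Conclusion}\label{sec:conc}

The optimal constant in Theorem~\ref{thm:four} is now known to be two or three. Our argument leaves at least two edges unpaired at each vertex of positive demand, in order to pay for the pairs of Type~3 in Lemma~\ref{lem:count}. At a vertex of odd degree, Conjecture~\ref{conj:two} would allow only one. Proposition~\ref{prop:lower}(i) shows that this saving is impossible for arbitrary signings, so a proof of the conjecture must use the absence of negative signs. A natural first step is the last case of Kriesell's problem, which the conjecture would settle.

\begin{question}
Can five be replaced by four in Corollary~\ref{cor:leaves}?
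\end{question}

The balanced decomposition in Theorem~\ref{thm:signeddouble} appears as a non-zero term of the sum~\eqref{eq:nonzero}, which has exponentially many terms. The proof does not say how to locate one efficiently.

\begin{question}
Can a $3$-balanced double tree decomposition of a given double tree be found in polynomial time?
\end{question}

\end{document}
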